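\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}
\newtheorem{prp}[dfn]{Proposition}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1}\ }{\hfill$\Box$\medskip}

\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
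\newcommand{\one}{\mathbf{1}}
\newcommand{\bdeg}{\operatorname{\overline{deg}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tO}{\tilde{\Omega}}

\begin{document}
\title{Hodge potentials and Hodge hierarchies of tau-structures on arbitrary Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin, Liu, Yang and Zhang attached Hodge potentials and a Hodge hierarchy to the hierarchy of topological type of a semisimple Frobenius manifold. We remove both assumptions: the Frobenius manifold is arbitrary, and the hierarchy is any tau-symmetric deformation, in powers of $\e^2$, of its principal hierarchy. No cohomological field theory is needed. The genus $g$ Hodge potential is again a rational function of the jets, has degree at most $3g-3$, and depends only on the first $g$ Hodge parameters. It also satisfies a new weighted estimate by $4g-4$, attained in every genus, which bounds its poles. We prove the Liu--Xu vanishing identities in the same generality.
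\end{abstract}

{\small
\noindent{\bf Mathematics Subject Classification (2020).} Primary 53D45; Secondary 37K10.

\noindent{\bf Keywords.} Frobenius manifold, Hodge potential, tau-structure, quasi-triviality, integrable hierarchy.}

\section{Introduction}

Let $M$ be a Frobenius manifold with flat coordinates $v^1,\dots,v^n$, flat frame $e_1,\dots,e_n$, unity $e=e_1$ and metric $\eta_{\al\beta}=\langle e_\al,e_\beta\rangle$. We do not assume that $M$ is semisimple, and we do not use an Euler vector field. The metric raises and lowers Greek indices, repeated Greek indices are summed, and $\dagger$ denotes the adjoint. We denote by $\OO$ the ring of holomorphic functions on a connected flat chart. For a formal Frobenius manifold, $\OO$ is the ring of power series in $v$ over a $\mathbb C$-algebra of constants.

Capital letters stand for pairs $I=(\al,p)$ with $p\ge0$. We put $I+m=(\al,p+m)$ and $\one=(1,0)$. Fix a calibration $\{\theta_I\}$ of $M$, see \cite{DZ,DLYZ}. The gradients $a_I$ of the functions $\theta_I$ form a matrix $S(z)$, with $S(z)e_\al=\sum_p a_{\al,p}z^p$, such that
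\begin{equation}\label{S}
S(0)=1,\qquad \frac{\p S(z)}{\p v^\gamma}=z\,(e_\gamma\,\cdot)\,S(z),\qquad S(z)S(-z)^\dagger=1 .
\end{equation}
The principal hierarchy and its two-point functions are given by
\begin{gather}
\p_I v:=\frac{\p v}{\p t^I}=a_I\cdot v_x,\qquad x=t^{\one},\label{ph}\\
\sum_{p,q\ge0}\Omega_{\al,p;\beta,q}\,z_1^pz_2^q=\frac{\langle S(z_1)e_\al,S(z_2)e_\beta\rangle-\eta_{\al\beta}}{z_1+z_2},\label{om}
\end{gather}
with the usual normalization $\Omega_{I;\one}=\theta_I$, $\theta_{\al,0}=v_\al$.

Let $\tilde t^I=t^I-c^I$, where finitely many of the constants $c^I$ are nonzero. By a \emph{monotone solution} we mean a solution $v(\bt)$ of $\sum\tilde t^Ia_I(v)=0$ near a point where the vector $\sum\tilde t^{\al,p}a_{\al,p-1}$ is invertible. It satisfies \eqref{ph}, and $v_x$ is invertible in the Frobenius algebra. Its genus zero free energy $\F_0=\frac12\sum\tilde t^I\tilde t^J\Omega_{I;J}$ satisfies $\p_I\F_0=\sum\tilde t^J\Omega_{I;J}$ and $\p_I\p_J\F_0=\Omega_{I;J}$ \cite{DZ}. Identities between functions of $\bt$ are understood on each subspace where only finitely many $\tilde t^I$ are nonzero.

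\begin{dfn}\label{def}
A \emph{tau-structure} on $M$ is a family of series
\[
\tO_{I;J}=\tO_{J;I}=\Omega_{I;J}(w)+\sum_{g\ge1}\e^{2g}\,\Omega^{[g]}_{I;J}(w;w_x,\dots,w^{(2g)}),
\]
where $\Omega^{[g]}_{I;J}$ is a differential polynomial of degree $2g$ with coefficients in $\OO$, such that $\tO_{\al,0;\one}=w_\al$ and such that, along the flows
\begin{equation}\label{flows}
\frac{\p w}{\p t^I}=\p_x\Phi_I,\qquad \Phi_I^\al=\eta^{\al\beta}\tO_{\beta,0;I},
\end{equation}
the derivative $\p\tO_{I;J}/\p t^K$ is symmetric in $I,J,K$.

A tau-structure is \emph{Hamiltonian} if the flows are generated by the functionals $\int\tO_{I+1;\one}\,dx$ and a Hamiltonian operator $P^{\al\beta}=\eta^{\al\beta}\p_x+\sum_{g\ge1}\e^{2g}P_g^{\al\beta}$ for which the $\int w_\al\,dx$ are Casimirs. Here $P_g$ has degree $2g+1$ and its coefficients are differential polynomials.
\end{dfn}

The flows \eqref{flows} commute. By \cite[Sec.\,4]{DLYZ}, Hamiltonian tau-structures are the same as tau-symmetric integrable Hamiltonian deformations of \eqref{ph} in powers of $\e^2$.

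Given a tau-function $Z$, the \emph{Hodge potential} $\log Z_{\mathbb E}=\sum_g\e^{2g-2}\HH_g(\bt;\bs)$ is defined by the Faber--Pandharipande equations \cite{FP}
\begin{equation}\label{FP}
\frac{\p Z_{\mathbb E}}{\p s_k}=\Big(\sum_I\tilde t^I\p_{I+2k-1}-\frac{\e^2}2\,\Box_k\Big)Z_{\mathbb E},\quad k\ge1,\qquad Z_{\mathbb E}|_{\bs=0}=Z,
\end{equation}
where
\[
\Box_k=\sum_{p+q=2k-2}(-1)^p\eta^{\al\beta}\p_{\al,p}\p_{\beta,q}.
\]
The operators in \eqref{FP} commute, so there is a unique solution in formal power series of $\bs$.

Dubrovin, Liu, Yang and Zhang \cite[Theorems 1.3 and 1.5]{DLYZ} studied these equations when $M$ is semisimple and \eqref{flows} is its hierarchy of topological type. They proved that, for $g\ge2$, the function $\HH_g$ is rational in $v_x$ and is a polynomial of degree at most $3g-3$ in $s_1,\dots,s_g$ and the higher jets. They also proved that $Z_{\mathbb E}$ is a tau-function of a new tau-symmetric Hamiltonian hierarchy, the Hodge hierarchy. Their arguments use the loop equation, Givental's formula, and the fact that the Hodge bundle has rank $g$.

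We show that both theorems follow from tau-symmetry alone, on any Frobenius manifold, and we add an estimate of the poles. To state the results, put
\[
C=(v_x\,\cdot),\quad \Delta=\det C,\quad \A=\OO[v_x,v_{xx},\dots],\quad \R=\A[\Delta^{-1}].
\]
The ring $\R$ is graded by $\deg v^{(k)}=k$. It is generated over $\OO$ by the components of the vectors
\[
v_x,\qquad v_x^{-1}=C^{-1}e,\qquad y_k=v_x^{-1}\cdot v^{(k)}\quad(k\ge2).
\]
We define two filtrations of $\R[\bs]$ by giving the generators the following values:
\[
\begin{array}{c|cccc}
 & \OO,\ v_x & v_x^{-1} & y_k & s_k\\ \hline
\bdeg & 0&0&k-1&2k-1\\
\wt & 0&1&k-1&2k-1
\end{array}
\]
Thus $\wt f\le m$ means that $f$ can be written as a sum of monomials of weight at most $m$ in these generators. The degree $\bdeg$ is the one used in \cite{DLYZ}.

The first theorem supplies the initial data for \eqref{FP}.

\begin{thm}\label{thmF}
For every tau-structure on $M$ there are functions $\F_g$, $g\ge1$, such that the substitution $w_\al=v_\al+\sum_{g\ge1}\e^{2g}\p_x\p_{\al,0}\F_g$ gives
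\begin{equation}\label{FOm}
\tO_{I;J}(w;w_x,\dots)=\Omega_{I;J}(v)+\sum_{g\ge1}\e^{2g}\p_I\p_J\F_g .
\end{equation}
For $g\ge2$, $\F_g$ is an element of $\R$ of degree $2g-2$. The function $\F_1(v,v_x)$ is a primitive of a closed one-form of degree zero with coefficients in $\R$, and its gradient in $v_x$ equals $\kappa(v)\cdot v_x^{-1}$ for a vector field $\kappa$ on $M$. These functions are unique up to an additive constant in $\F_1$.
\end{thm}

Hence every monotone solution gives a tau-function $Z=\exp\sum_{g\ge0}\e^{2g-2}\F_g$ of \eqref{flows}. In the situation of \cite{DLYZ} it is the partition function used there, see Proposition \ref{ident}. Our main results are the next two theorems.

\begin{thm}\label{thmH}
For an arbitrary calibrated Frobenius manifold, an arbitrary tau-structure on it and an arbitrary monotone solution, the Hodge potential has the form
\begin{align*}
&\HH_0=\F_0,\\
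&\HH_1=\F_1-\tfrac12s_1\eta^{\al\beta}\Omega_{\al,0;\beta,0}(v)+\mathrm{const}(\bs),\\
&\HH_g\in\R[s_1,\dots,s_g],\qquad g\ge2 .
\end{align*}
These expressions do not depend on the solution. For $g\ge2$, $\HH_g$ is homogeneous with $\deg\HH_g=2g-2$, and
\begin{equation}\label{bounds}
\bdeg\HH_g\le3g-3,\qquad \wt\HH_g\le4g-4 .
\end{equation}
In particular, let $d=\sum_i(2k_i-1)$. Then the coefficient of $s_{k_1}\cdots s_{k_m}$ in $\HH_g$, multiplied by $\Delta^{4g-4-d}$, is a differential polynomial with coefficients in $\OO$.
\end{thm}

The constant in $\HH_1$ vanishes for the quasi-homogeneous calibrations of \cite{DLYZ}, by Lemma 3.5 of that paper.

\begin{thm}\label{thmP}
The substitution $w_\al=v_\al+\sum_{g\ge1}\e^{2g}\p_x\p_{\al,0}\HH_g$ transforms the principal hierarchy into the hierarchy of a tau-structure, and $Z_{\mathbb E}$ is a tau-function of it. The terms of order $\e^{2g}$ of this tau-structure are polynomials in $s_1,\dots,s_g$. If the initial tau-structure is Hamiltonian, then so is the new one.
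\end{thm}

There is no Hodge bundle in this generality, so the absence of the parameters $s_k$ with $k>g$ from $\HH_g$ needs a new explanation. It follows from two stronger identities.

\begin{thm}\label{thmV}
Under the assumptions of Theorem \ref{thmH}, for all $\bs$ and all $g\ge1$,
\begin{equation}\label{LX1}
\sum_I\tilde t^I\p_{I+2k-1}\HH_g=\frac12\sum_{h=0}^g\ \sum_{p+q=2k-2}(-1)^p\eta^{\al\beta}\,\p_{\al,p}\HH_h\,\p_{\beta,q}\HH_{g-h}
\end{equation}
if $k\ge g$. Moreover,
\begin{equation}\label{LX2}
\Box_k\HH_{g-1}=0\qquad\text{if } k\ge g+1,\ g\ge2,
\end{equation}
and $\Box_k\HH_0$ is constant for $k\ge2$.
\end{thm}

For Gromov--Witten potentials these identities were conjectured by K.~Liu and H.~Xu \cite{LX}. They were proved by X.~Liu and R.~Pandharipande \cite{LP}, whose tautological relations apply to any cohomological field theory (CohFT). In \cite[Sec.\,3]{DLYZ} they were conjectured for semisimple Frobenius manifolds.

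\begin{emp}\label{sharp}
For the KdV hierarchy, $\F_g$ $(g\ge2)$ contains the monomial $v^{(3g-2)}/v_x^g=y_{3g-2}\,v_x^{1-g}$ with the coefficient $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$. So both bounds \eqref{bounds} are attained for every $g\ge2$. The term $v_{xx}^3/(360v_x^4)$ of $\F_2$ shows that the factor $\Delta^4$ is needed in genus two.
\end{emp}

\begin{emp}
Let $M$ be any commutative Frobenius algebra. Choose $\mu\in M$ and put $\omega=\eta^{\al\beta}e_\al\cdot e_\beta$. The $M$-valued KdV equation $w_t=w\cdot w_x+\frac{\e^2}{12}\mu\cdot w_{xxx}$ belongs to a Hamiltonian tau-structure with $\kappa=\mu/24$. It does not come from a CohFT if $\mu\ne\omega$. The recursion \eqref{rec} below gives
\begin{align*}
\HH_2=\Big\langle e,\ &\mu^2\F_2^{\rm KdV}(v)+s_1\Big[\Big(\frac{\mu^2}{480}+\frac{\mu\omega}{48}\Big)y_2^2-\Big(\frac{\mu^2}{240}+\frac{\mu\omega}{48}\Big)y_3\Big]\\
&+s_1^2\Big(\frac{\mu^2}{120}+\frac{\mu\omega}{24}+\frac{\omega^2}8\Big)v_{xx}
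-\Big[s_1^3\Big(\frac{\mu^2}{360}+\frac{\mu\omega}{72}+\frac{\omega^2}{12}\Big)+s_2\frac{\mu\omega}{48}\Big]v_x^2\Big\rangle,
\end{align*}
with all products taken in $M$. For $M=\mathbb C$ and $\mu=\omega=1$ this is the formula of \cite[Example 1.4]{DLYZ}.
\end{emp}

The strongest earlier results in this direction concern CohFTs. Buryak, Posthuma and Shadrin \cite{BPS1,BPS2} proved polynomiality of the hierarchy of a semisimple CohFT. The work of Buryak and Shadrin \cite{BS}, of Blot, Lewa\'nski and Shadrin \cite{BLS}, and of Blot, Sauvaget and Shadrin \cite{BSS} removed semisimplicity; see \cite{BLS2} for an overview. We use their theorem only for the corollary below, in the following form: \emph{the second derivatives of the potential of any CohFT with unit, written in the variables $w_\al$, form a tau-structure.} Their results contain Theorem \ref{thmP} when the tau-structure comes from a CohFT. In that case the bound $3g-3$ follows from a dimension count, with $\HH_g$ regarded as a formal power series in $v_x-e$, see \cite{Gi,Ge}.

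\begin{cor}\label{corGW}
The conclusions of Theorem \ref{thmH}, including both bounds \eqref{bounds}, hold for the generating functions of Hodge integrals of every smooth projective variety with vanishing odd cohomology.
\end{cor}

A denominator of this kind was suggested for ancestor potentials by Coates and Iritani \cite[Remark 3.10]{CI}. Earlier quasi-triviality theorems, to be compared with Theorem \ref{thmF}, treat semisimple bihamiltonian hierarchies \cite{DLZ}, scalar equations \cite{LZ}, and Hamiltonian perturbations at order $\e^2$ \cite{Y}. The conjectures of \cite{DLYZ} on the Hodge hierarchy of a point are the subject of \cite{HI,BXY,BCMS}; we do not use these results.

In Sec.\,\ref{sec2} we study the action of the principal hierarchy on $\R$. In Sec.\,\ref{sec3} we construct and estimate the free energies, and in Sec.\,\ref{sec4} we do the same for the Hodge potentials. Sec.\,\ref{sec5} proves the polynomiality of the Hodge hierarchy. In Sec.\,\ref{sec6} we derive the vanishing identities from this polynomiality and complete the proofs. Sec.\,\ref{sec7} lists what remains open.

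\section{The jet space of an arbitrary Frobenius manifold}\label{sec2}

We regard the $\p_I$ as commuting derivations of $\R$, with $\p_\one=\p_x$. Let $E$ be the derivation that multiplies a homogeneous element by its degree $\deg$. Let $f'=\sum_m(\p f/\p v^{(m)})\,\p_x^m$ be the Fr\'echet derivative of $f$. Put $A_I=(a_I\,\cdot)$. For a vector $Y$ with components in $\R$, the linearization of \eqref{ph} is
\[
\LL_IY=\p_IY-\p_x(A_IY).
\]
The letter $\nu$ stands for either of the filtrations $\bdeg$ and $\wt$.

\begin{lem}\label{filt}
For $f\in\R$ we have $\nu(\p_xf)\le\nu(f)+1$. The matrices $\Gamma_j=C^{-1}\p_x^j(C)$ satisfy $\nu(\Gamma_j)\le j$. Furthermore,
\begin{equation}\label{uj}
f'\circ C=\sum_{j\ge0}u_j\p_x^j\qquad\text{with}\quad\nu(u_j)\le\nu(f)+1-j .
\end{equation}
\end{lem}

\begin{prf}
For $\bdeg$ this follows from $\bdeg(\p f/\p v^{(m)})\le\bdeg f+1-m$ and $\bdeg\p_x^j(C)\le j$.

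For $\wt$ it is enough to consider the generators. The matrix $\p_x(C)-(v_{xx}\,\cdot)$ has entries in $\OO[v_x]$, so $\wt\Gamma_1\le1$. The first two claims then follow from
\[
\p_xv_x=Cy_2,\quad \p_xv_x^{-1}=-\Gamma_1v_x^{-1},\quad \p_xy_k=y_{k+1}-\Gamma_1y_k,\quad \Gamma_{j+1}=\p_x\Gamma_j+\Gamma_1\Gamma_j .
\]
For \eqref{uj}, consider a variation $\delta v=Ca$. Then $\delta v_x=C(\Gamma_1a+a_x)$, and
\[
C^{-1}\delta C=\big((\Gamma_1a+a_x)\,\cdot\big)+C^{-1}\rho(a),
\]
where the matrix $\rho(a)$ is linear in $a$ with coefficients in $\OO[v_x]$. The required estimates are now read off from
\[
\delta v_x^{-1}=-(C^{-1}\delta C)\,v_x^{-1},\qquad
\delta y_k=\sum_{j}\binom kj\Gamma_{k-j}\,\p_x^ja-(C^{-1}\delta C)\,y_k .
\]
\end{prf}

\begin{lem}\label{int}
Let $f\in\R$ be nonzero and homogeneous of degree $d\ge1$. Then $\bdeg\p_xf=\bdeg f+1$; in particular $\p_xf\neq0$. If $\bdeg f<2d$, then also $\wt\p_xf=\wt f+1$.
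\end{lem}

\begin{prf}
The part of $\p_x$ that raises $\bdeg$ is $\sum_{k\ge1}v^{(k+1)}\p/\p v^{(k)}$. By looking at the highest jet we see that it kills no nonzero element of positive degree. This proves the first claim.

Let $Q=\sum_{k\ge2}\binom k2v^{(k-1)}\p/\p v^{(k)}$. Since $Qy_k=\binom k2y_{k-1}$, where $y_1=e$, the derivation $Q$ lowers $\deg$, $\bdeg$ and $\wt$ by one. From $[Q,\p_x]=E$ we obtain
\[
(j+1)\big(d-\tfrac j2\big)\,Q^jf=Q^{j+1}\p_xf-\p_xQ^{j+1}f .
\]
We have $Q^jf=0$ for $j>\bdeg f$, and the numerical factor is nonzero for the remaining $j$. Descending induction gives $\wt Q^jf\le\wt\p_xf-1-j$. Take $j=0$ and use Lemma \ref{filt}.
\end{prf}

Write $S=1+zS_1+\cdots$ and define
\[
\ell^{\al,1}=(v_x^{-1})^\al,\quad \ell^{\al,0}=-(S_1v_x^{-1})^\al,\quad \ell^{\al,p}=0\ \ (p\ge2),\qquad L=\sum_I\ell^I\p_I .
\]
Since $\p_xS_1=C$, we have $\sum\ell^Ia_I=0$ and $\sum\ell^I\p_x^ja_I=\Gamma_{j-1}^\dagger e$ for $j\ge1$. It follows that $L$ is $\OO$-linear and that $\sum\ell^I\LL_I=L-1$. The next lemma extends a triangularity property of the flow $vv_x$ used in \cite{LZ}.

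\begin{lem}\label{Linv}
Let $c<d$ be integers. Then $L-c$ is bijective on the elements of $\R$ of degree $d$, and its inverse increases neither $\bdeg$ nor $\wt$.
\end{lem}

\begin{prf}
In the notation \eqref{uj} we have $\p_If=\sum u_j\p_x^ja_I$, so $Lf=\sum_{j\ge1}u_j\Gamma_{j-1}^\dagger e$. Hence $L$ preserves $\deg$ and does not increase $\nu$. Further,
\[
Lv^{(k)}=\sum_{j=1}^k\binom kj\,\p_x^{k-j}(C)\,\p_x^{j-1}(C)\,v_x^{-1}.
\]
So $Lv_x=v_x$, and for $k\ge2$ the vector $Lv^{(k)}-(k+1)v^{(k)}$ contains only jets of order less than $k$.

The elements with $\bdeg\le m$ form a free module of finite rank over $\OO[v_x,\Delta^{-1}]$, and $L-E$ is linear over this ring. Order the monomials in the higher jets lexicographically, starting with the jets of highest order. In this basis $L-E$ is triangular, and the diagonal entry of a monomial is the number of its factors. So $L-E$ is annihilated on this module by a polynomial with nonnegative integer roots. In degree $d$ we have $L-c=(L-E)+(d-c)$. This operator is therefore invertible on the elements with $\bdeg\le m$, and its inverse is a polynomial in $L$ with rational coefficients.
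\end{prf}

We next give an algebraic meaning to the sum $-\sum\tilde t^I\varphi_I$. Call a family $\varphi=(\varphi_I)$ of elements of $\R$ \emph{local} if
\[
\varphi_I=\sum_{j=0}^Nu_j\,\p_x^ja_I
\]
for some row vectors $u_j$ over $\R$ that do not depend on $I$. By \eqref{S},
\begin{equation}\label{lead}
\p_x^jS=(z^jC^j+\text{lower powers of }z)\,S .
\end{equation}
Hence the $u_j$ are unique, and we can put
\[
\iota(\varphi)=u_1e .
\]
The map $\iota$ is $\R$-linear and lowers $\deg$ by one. We apply it to vectors, matrices and operators entry by entry.

For any family define $\bar\varphi_{\al,p}$ by
\[
\sum_p\bar\varphi_{\al,p}z^p=\sum_p\varphi_{\beta,p}z^p\,\big(S(z)^{-1}\big)^\beta_\al .
\]
By \eqref{lead}, $\varphi$ is local if and only if $\bar\varphi_{\al,p}=0$ for all large $p$. We also have $\bar\p_{\al,p}v^{(m)}=0$ for $p>m$ and $\bar\p_{\al,m}v^{(m)}=C^{m+1}e_\al$. Thus the $\p_I$ span the tangent spaces of every finite jet space wherever $\Delta$ is invertible. In particular, an element of $\R$ that vanishes on a monotone solution is zero.

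\begin{lem}\label{iota}
Let $f\in\R$ and let $\varphi$ be local. Then the families below, indexed by $\bullet$, are local, and
\[
\iota(\p_\bullet f)=Ef,\qquad \iota(\p_J\varphi_\bullet)=\p_J\,\iota(\varphi)+\varphi_J,\qquad \iota\big(\p_x^j(A_\bullet)\big)=\delta_{j,1}.
\]
\end{lem}

\begin{prf}
The coefficient of $\p_x$ in $\p_x^m\circ C$ sends $e$ to $m\,v^{(m)}$. This gives the first formula. Next, $\p_Ja_I=A_J\p_xa_I$. So the coefficient of $\p_xa_I$ in $\p_J\varphi_I$ is $\p_Ju_1+\sum u_j\p_x^j(A_J)$, and applying it to $e$ gives the second formula. Finally $\iota(A_\bullet)=0$ and $A_\one=1$, so the third formula follows from the second with $J=\one$.
\end{prf}

\begin{prp}\label{homot}
Let all $\varphi_I$ be homogeneous of degree $d$.
\begin{itemize}
\item[i)] Suppose that the $\varphi_I$ are scalars, $d\ge1$ and $\p_I\varphi_J=\p_J\varphi_I$. Then $\varphi$ is local and $\p_J\,\iota(\varphi)=(d-1)\varphi_J$.
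\item[ii)] Suppose that the $\varphi_I$ are vectors, $d\ge2$, $\varphi_\one=0$ and $\LL_I\varphi_J=\LL_J\varphi_I$. Then $\varphi$ is local and $\LL_J\,\iota(\varphi)=(d-2)\varphi_J$.
\end{itemize}
\end{prp}

\begin{prf}
We prove ii). For $p\ge1$ we have $\bar a_{\al,p}=0$, so the operators $\bar\LL_{\al,p}$ are $\OO$-linear. The hypothesis therefore gives
\[
\bar\LL_{\beta,1}\bar\varphi_{\al,p}=\bar\LL_{\al,p}\bar\varphi_{\beta,1},\qquad p\ge1 .
\]
The right hand side vanishes for large $p$, because $\LL_\bullet Y$ is local for each fixed $Y$. Contracting with $(v_x^{-1})^\beta$ we get $(L-1)\bar\varphi_{\al,p}=0$ for large $p$. By Lemma \ref{Linv}, $\varphi$ is local.

Now apply $\iota$ to $\LL_J\varphi_\bullet=\LL_\bullet\varphi_J$. By Lemma \ref{iota} the result is
\[
\LL_J\,\iota(\varphi)+\varphi_J-A_J\varphi_\one=(d-1)\varphi_J ,
\]
as required. The proof of i) is the same, with $\p_I$ and $L$ in place of $\LL_I$ and $L-1$. The last identity then reads $\p_J\iota(\varphi)+\varphi_J=d\,\varphi_J$.
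\end{prf}

\section{The free energies of a tau-structure}\label{sec3}

From now on a tau-structure on $M$ is fixed.

\begin{prp}\label{w}
There is a unique series $w=v+\sum_{g\ge1}\e^{2g}w^{[g]}$, with vectors $w^{[g]}$ over $\R$ of degree $2g$, such that $\p_Iw=\p_x\Phi_I(w)$ for all $I$. It satisfies $\bdeg w^{[g]}\le3g-1$.
\end{prp}

\begin{prf}
Suppose that $w^{<g}=v+\sum_{h<g}\e^{2h}w^{[h]}$ has been found, so that
\[
\p_x\Phi_I(w^{<g})-\p_Iw^{<g}=\e^{2g}\varphi_I+O(\e^{2g+2}).
\]
Here $\deg\varphi_I=2g+1$ and $\varphi_\one=0$. Apply $\p_J$ and antisymmetrize in $I,J$. The flows \eqref{flows} commute and $\Phi_I'=A_I+O(\e^2)$, so we get $\LL_I\varphi_J=\LL_J\varphi_I$. The equations for the next term are $\LL_Iw^{[g]}=\varphi_I$. By Proposition \ref{homot} they are solved by $w^{[g]}=\iota(\varphi)/(2g-1)$. They imply
\begin{equation}\label{wrec}
(L-1)\,w^{[g]}=\sum_I\ell^I\,\p_x\,\mathrm{Coef}\big(\Phi_I(w^{<g}),\e^{2g}\big),
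\end{equation}
so the solution is unique by Lemma \ref{Linv}.

The coefficient of $\e^{2g}$ in $\Phi_I(w^{<g})$ is an $\OO$-linear combination of products of components
\begin{equation}\label{prod}
\prod_{i=1}^{l_0}v^{(k_i)}\prod_{j=1}^{l_1}\p_x^{m_j}w^{[g_j]},
\end{equation}
where $k_i\ge1$, $1\le g_j<g$, $\sum k_i+\sum m_j=2h$ and $h+\sum g_j=g$. By induction such a product has $\bdeg\le3g-h-l_0-l_1$. If $h=0$ then $l_1\ge2$, and if $h\ge1$ then $l_0+l_1\ge1$. So the right hand side of \eqref{wrec} has $\bdeg\le3g-1$, and Lemma \ref{Linv} gives the same bound for $w^{[g]}$.
\end{prf}

\begin{prfn}{Theorem \ref{thmF}}
Write $\tO_{I;J}(w)=\sum_g\e^{2g}T^{[g]}_{I;J}$, with $w$ as in Proposition \ref{w}. Then $\p_KT^{[g]}_{I;J}$ is symmetric in $I,J,K$. For $g\ge1$, Proposition \ref{homot} gives elements $f^{[g]}_J$ of degree $2g-1$ with $\p_If^{[g]}_J=T^{[g]}_{I;J}$. This expression is symmetric in $I,J$, so the same proposition shows that the family $f^{[g]}$ is local. For $g\ge2$ it also shows that $\F_g=\iota(f^{[g]})/(2g-2)$ satisfies $\p_J\F_g=f^{[g]}_J$. Note that
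\begin{equation}\label{fw}
\p_xf^{[g]}_{\al,0}=w^{[g]}_\al,\qquad\text{hence}\quad\bdeg f^{[g]}_{\al,0}\le3g-2 .
\end{equation}

Let $g=1$ and write $f^{[1]}_I=\sum u_j\p_x^ja_I$. The one-form $\varpi=\sum u_j\p_x^j(C^{-1}dv)$ has degree zero and takes the value $f_I^{[1]}$ on $\p_I$. So $d\varpi(\p_I,\p_J)=0$ for all $I,J$, and $\varpi$ is closed. Its Lie derivative along $\p_x$ is $df^{[1]}_\one$, which by \eqref{fw} contains only $dv$, $dv_x$, $dv_{xx}$. Hence $\varpi$ contains only $dv$ and $dv_x$. Being closed, it does not depend on the higher jets. We let $\F_1(v,v_x)$ be a primitive of $\varpi$. This proves \eqref{FOm}.

Let $\Pi$ be the gradient of $\F_1$ in $v_x$. It has degree $-1$, and
\[
w^{[1]}=\Pi\cdot v_{xxx}+(\text{terms without }v_{xxx}).
\]
The coefficient of $\e^2$ in $\Phi_I(v)$ is $B_I(v)v_{xx}$ plus terms quadratic in $v_x$. Comparing the coefficients of $v_{xxx}$ in \eqref{wrec} we find
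\begin{equation}\label{B}
2(\Pi\,\cdot)=\sum_I\ell^IB_I .
\end{equation}
Applied to $e$, this gives $\Pi=B\,v_x^{-1}$ for a matrix $B$ over $\OO$. The Hessian $-BC^{-2}$ of $\F_1$ in $v_x$ is self-adjoint. Taking $v_x=e$ we see that $B$ is self-adjoint, and so $B$ commutes with $C^2$. Differentiating in $v_x$ at $e$, we see that $B$ commutes with all multiplications. Thus $B=(\kappa\,\cdot)$ with $\kappa=Be$.

Finally, \eqref{FOm} implies that $w$ solves the equations of Proposition \ref{w}. So it determines all $\p_x\p_J\F_g$. By Lemma \ref{int} it determines all $\p_J\F_g$, and uniqueness follows.
\end{prfn}

\begin{prp}\label{Fbounds}
For $g\ge2$ we have $\bdeg\F_g\le3g-3$ and $\wt\F_g\le4g-4$. Also $\nu(\p_{\al,0}\F_1)\le1$ for both filtrations.
\end{prp}

\begin{prf}
We first show by induction that $\wt w^{[g]}\le4g-2$. By Lemma \ref{Linv} it suffices to prove this bound for the right hand side of \eqref{wrec}.

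For $g=1$ the term with $v_{xxx}$ equals $2\kappa\cdot y_3$, by \eqref{B}. The other terms are products of $\ell^I$ with monomials of the types $v_xv_{xx}$ and $v_x^3$. All of them have weight at most $2$.

For $g\ge2$ the product \eqref{prod} has weight at most $4g-2h-l_0-2l_1$. This is at most $4g-4$, since $l_1\ge2$ for $h=0$ and $l_1\ge1$ for $h=1$. The operator $\p_x$ and the factor $\ell^I$ add at most one each, which proves the bound.

Since $3g-2<2(2g-1)$, Lemma \ref{int} and \eqref{fw} give $\wt f^{[g]}_{\al,0}\le4g-3$. For $g\ge2$ we apply the lemma once more, to $\p_x\F_g=f^{[g]}_\one$. It gives first $\bdeg\F_g\le3g-3<2(2g-2)$, and then $\wt\F_g\le4g-4$.
\end{prf}

The dilaton equation identifies the functions $\F_g$ with the usual free energies.

\begin{prp}\label{ident}
Let $\exp\sum\e^{2g-2}F_g(\bt)$ be a tau-function of the hierarchy, where $F_0$ is the genus zero free energy of a monotone solution. Suppose that $\sum\tilde t^I\p_IF_g=(2-2g)F_g$ for $g\ge2$, and that $\sum\tilde t^I\p_IF_1$ is constant. Then $F_g$ is the value of $\F_g$ on this solution, up to a constant for $g=1$.
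\end{prp}

\begin{prf}
On a monotone solution $\sum\tilde t^I\p_I$ acts on functions of the jets as $-E$. So the $\F_g$ satisfy the same homogeneity conditions as the $F_g$. Suppose that the two solutions of \eqref{flows} first differ by a term $\e^{2g}Y$. Then $\p_IY=\p_x(A_IY)$. Since $\sum\tilde t^IA_I=0$, we get $\sum\tilde t^I\p_IY=-Y$. Homogeneity gives $\sum\tilde t^I\p_IY=-2gY$, so $Y=0$.

Thus the two solutions agree, and $F_g-\F_g$ is an affine function of $\tilde\bt$. By homogeneity it is zero for $g\ge2$ and constant for $g=1$.
\end{prf}

This applies to the free energies of a semisimple Frobenius manifold, which have the required homogeneity by \cite{DZ}.

\section{A recursion for the Hodge potentials}\label{sec4}

We use a version of Givental's symplectic space \cite{Gi} over the jet space. Let $\V$ consist of the formal expressions $\phi\,S$, where $\phi$ is a row vector over $\R((z^{-1}))$. By the \emph{$z$-degree} of $\phi S$ we mean that of $\phi$. If $\phi$ is a Laurent polynomial, we identify $\phi S$ with the actual product, a Laurent series in $z$.

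A derivation $\delta$ of $\R$ that obeys the chain rule acts on $\V$ by
\[
\delta(\phi S)=\big(\delta\phi+z\,\phi\,(\delta v\,\cdot)\big)S .
\]
It satisfies the Leibniz rule for the pairing
\[
(\phi S,\psi S)=\eta^{\al\beta}\phi_\al(z)\psi_\beta(-z).
\]
By \eqref{S}, for actual products this is the same pairing of the two Laurent series. We write $(\ ,\ )_{2k}$ for the coefficient of $z^{2k}$; it is symmetric.

As $C$ is invertible, $\p_x$ is bijective on $\V$, and $\p_x^{-1}$ lowers the $z$-degree by one. So pseudo-differential operators over $\R$ act on $\V$. Formula \eqref{lead} holds for all $j\in\mathbb Z$, and therefore a matrix pseudo-differential operator is determined by its value on $S$.

Let $e^\beta$ be the basis of row vectors dual to $e_\beta$, and put $a^\dagger=\langle a,\cdot\,\rangle$ for a vector $a$. Define
\[
\nabla f=\sum_{p\ge0}z^{p+1}(\p_{\beta,p}f)\,e^\beta=z\,(f'\circ C)S=(f'\circ\p_x)S,\qquad \J_0=\p_x^{-1}(e^\dagger S).
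\]

\begin{lem}\label{J0}
We have
\begin{equation}\label{dJ0}
\p_{\al,p}\J_0=(-z)^{-p}e_\al^\dagger+\sum_{q\ge0}z^{q+1}\Omega_{\al,p;\beta,q}\,e^\beta .
\end{equation}
On a monotone solution, $\J_0=\sum_p\tilde t^{\al,p}(-z)^{-p}e_\al^\dagger+\sum_q z^{q+1}(\p_{\beta,q}\F_0)\,e^\beta$.
\end{lem}

\begin{prf}
By \eqref{om}, the right hand side of \eqref{dJ0} equals $\sum_{j=0}^p(-z)^{-j}a_{\al,p-j}^\dagger S$. So it lies in $\V$, and it equals $e^\dagger S$ for $(\al,p)=\one$. Since $\p_K\Omega_{I;J}$ is symmetric, the two sides of \eqref{dJ0} have the same $x$-derivative. Hence they are equal.

The series in the second claim is $\sum\tilde t^I\p_I\J_0$, so it is also of the form $\phi S$. Its $x$-derivative is $e^\dagger S$, because $\p_x\p_J\F_0=\Omega_{\one;J}$. The operator $\p_x$ stays injective when the coefficients are functions of $\bt$, and the claim follows.
\end{prf}

Put $U=\e^2\log Z_{\mathbb E}-\F_0$ and
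\begin{gather*}
\J=\J_0+\nabla U,\qquad T_{I;J}=\Omega_{I;J}+\p_I\p_JU,\\
N_k=\sum_{p+q=2k-2}(-1)^p\eta^{\al\beta}T_{\al,p;\beta,q}=\sum_g\e^{2g}N_k^{[g]}.
\end{gather*}
By Lemma \ref{J0}, the equations \eqref{FP} become
\begin{equation}\label{Ueq}
\frac{\p U}{\p s_k}=\frac12(\J,\J)_{2k}-\frac{\e^2}2N_k,\qquad U|_{\bs=0}=\sum_{g\ge1}\e^{2g}\F_g .
\end{equation}
The $z$-degree of $\J_0$ is $-1$, so $(\J_0,\J_0)_{2k}=0$. Therefore \eqref{Ueq} expresses, one after another, the coefficients of all nonconstant monomials in $\bs$ as elements of $\e^2\R[[\e^2]]$ that do not depend on the solution. In particular $\HH_0=\F_0$. The coefficient of $\e^{2g}$ has degree $2g-2$. Since an element of $\R$ is determined by its value on a solution, all the equations \eqref{Ueq} hold in $\hat\R=\R[[\bs,\e^2]]$.

Let $\omega=\eta^{\al\beta}e_\al\cdot e_\beta$. The last relation in \eqref{S} gives
\begin{equation}\label{handle}
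\eta^{\al\beta}\,S(-z)e_\al\cdot S(z)e_\beta=\omega .
\end{equation}
Since $d\Omega_{I;J}=\langle a_I\cdot a_J,dv\rangle$, it follows that $N_k^{[0]}=\Box_k\F_0$ is constant for $k\ge2$. If $f$ depends only on $v$ and $v_x$, then $(\J_0,\nabla f)$ has $z$-degree at most $1$. Hence
\begin{equation}\label{H1}
\HH_1=\F_1-\frac12\sum_{k\ge1}s_kN_k^{[0]},
\end{equation}
which is the formula of Theorem \ref{thmH}. For $g\ge2$ the recursion is
\begin{equation}\label{rec}
\frac{\p\HH_g}{\p s_k}=(\J_0,\nabla\HH_g)_{2k}+\frac12\sum_{h=1}^{g-1}(\nabla\HH_h,\nabla\HH_{g-h})_{2k}-\frac12\Box_k\HH_{g-1}.
\end{equation}

To estimate it, set $\nu(z)=1$ and $\nu(\phi S)=\nu(\phi)$ for polynomial $\phi$. Then $\nu(\p_x^jS)\le j$. We say that $f$ has \emph{level $m$} if $f'\circ C=\sum u_j\p_x^j$ with $\nu(u_j)\le m+1-j$. By Lemma \ref{filt} this holds whenever $\nu(f)\le m$. The function $\HH_1$ has level $0$. Indeed, for it $u_j=0$ for $j\ge2$, $u_1=\kappa^\dagger$, and $u_0e_\al=\p_{\al,0}\HH_1$ has $\nu\le1$ by Proposition \ref{Fbounds} and \eqref{H1}.

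\begin{lem}\label{level}
If $f$ has level $m$, then
\[
\nu(\nabla f)\le m+2,\qquad \nu\big((\J_0,\nabla f)_{2k}\big)\le m+1-2k,\qquad \nu(\Box_kf)\le m+4-2k .
\]
\end{lem}

\begin{prf}
The first bound follows from $\nabla f=z\sum u_j\p_x^jS$.

Let $R_j$ be the vector formed by the pairings of $\J_0$ with the rows of $\p_x^jS$. Then $R_0$ contains only negative powers of $z$, and $R_{j+1}=\p_xR_j-(e^\dagger S,\p_x^jS)$. So the polynomial part of $R_j$ has $\nu\le j-1$. Since $(\J_0,\nabla f)=-z\sum u_jR_j$, the second bound follows.

Finally, $-\Box_kf$ is the coefficient of $z^{2k}$ in $\eta^{\al\beta}\nabla_\al(-z)\nabla_\beta(z)f$, where $\nabla_\beta$ are the components of $\nabla$. By \eqref{handle} we have $\eta^{\al\beta}\nabla_\al(-z)S(z)e_\beta=-z^2v_x\cdot\omega$. So this series equals
\[
z\sum_j\Big[\big(e^\gamma\p_x^jS,\nabla(u_je_\gamma)\big)-z^2u_j\,\p_x^j(v_x\cdot\omega)\Big].
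\]
By the first bound, applied to $u_je_\gamma$, every term has $\nu\le m+4$.
\end{prf}

\begin{prp}\label{Hbounds}
For $g\ge2$, $\HH_g$ belongs to $\R[\bs]$ and satisfies \eqref{bounds}.
\end{prp}

\begin{prf}
Let $c=3$ for $\nu=\bdeg$ and $c=4$ for $\nu=\wt$. We prove $\nu(\HH_g)\le c(g-1)$ for all $g\ge2$ by induction on the order in $\bs$. Order zero is Proposition \ref{Fbounds}. By Lemma \ref{level}, the first term on the right of \eqref{rec} has $\nu\le c(g-1)+1-2k$. The other terms have $\nu\le c(g-2)+4-2k$, which is not larger. Multiplication by $s_k$ adds $2k-1$, and this completes the induction. The bound leaves only finitely many monomials in $\bs$.
\end{prf}

\section{Polynomiality of the Hodge hierarchy}\label{sec5}

In this section and the next, $w_\al=T_{\al,0;\one}$ includes the parameters $\bs$. We follow the idea of \cite{BPS1}: the variation of the hierarchy at fixed $w$ is expressed through the hierarchy itself.

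Let $\sigma$ be the automorphism of $\hat\R$ that substitutes $\p_x^jw$ for $v^{(j)}$. The ring of differential polynomials in $w$ is $\PP=\sigma(\A[[\bs,\e^2]])$. Let $\PP_m$ consist of the elements that belong to $\PP$ modulo terms of order at least $m$ in $\bs$.

By \eqref{dJ0}, the elements $\Psi_I=\p_I\J$ satisfy
\begin{equation}\label{Psi}
\Psi_{\al,p}=(-z)^{-p}e_\al^\dagger+\sum_{q\ge0}z^{q+1}T_{\al,p;\beta,q}\,e^\beta,\qquad \p_J\Psi_I=\nabla T_{I;J}.
\end{equation}
For each $k\ge1$, which we omit from the notation, define derivations of $\hat\R$ by
\begin{align*}
Df&=\frac{\p f}{\p s_k}-(\J,\nabla f)_{2k},\\
\Y_If&=(\Psi_I,\nabla f)_{2k}=\p_{I+2k-1}f-\sum_{p+q=2k-2}(-1)^p\eta^{\al\beta}T_{I;\al,p}\,\p_{\beta,q}f .
\end{align*}
Then
\begin{equation}\label{comm}
[D,\p_x]=\Y_\one .
\end{equation}
Applying $\p_I\p_J$ to \eqref{Ueq} gives $DT_{I;J}=(\Psi_I,\Psi_J)_{2k}-\frac{\e^2}2\p_I\p_JN_k$, that is,
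\begin{align}
DT_{I;J}={}&T_{I+2k-1;J}+T_{I;J+2k-1}\notag\\
&-\sum_{p+q=2k-2}(-1)^p\eta^{\al\beta}T_{I;\al,p}T_{\beta,q;J}-\frac{\e^2}2\p_I\p_JN_k .\label{DT}
\end{align}

\begin{lem}\label{step}
Let $m\ge1$. Suppose that $f$, $Df$ and all $Dw^{(j)}$ belong to $\PP_m$, for every $k$. Then $f\in\PP_{m+1}$.
\end{lem}

\begin{prf}
Write $f=\sigma(\tilde f)$. The chain rule gives
\[
\sigma\Big(\frac{\p\tilde f}{\p s_k}\Big)=Df-\sum_j\sigma\Big(\frac{\p\tilde f}{\p v^{(j)}}\Big)Dw^{(j)}\in\PP_m .
\]
So the terms of $\tilde f$ of order $m$ in $\bs$ are differential polynomials.
\end{prf}

\begin{prp}\label{Tpol}
All $T_{I;J}$ belong to $\PP$.
\end{prp}

\begin{prf}
They belong to $\PP_1$ by Theorem \ref{thmF}. Suppose that they belong to $\PP_m$. Since $\p_Iw_\al=\p_xT_{\al,0;I}$, the ring $\PP_m$ is stable under all $\p_I$ and $\Y_I$. By \eqref{DT} it contains all $DT_{I;J}$, in particular $Dw$. By \eqref{comm} it contains all $Dw^{(j)}$. Lemma \ref{step} gives $T_{I;J}\in\PP_{m+1}$.
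\end{prf}

So the series $\sigma^{-1}(T_{I;J})$ form a tau-structure, with tau-function $Z_{\mathbb E}$. From now on $\Phi_I$ denotes its fluxes.

Let $\Psi$ be the matrix with rows $\eta^{\al\beta}\Psi_{\beta,0}$, and let $u$ be the vector with components $\eta^{\al\beta}\p_{\beta,0}U$. Then $w=v+\p_xu$, and
\[
\Psi=WS,\qquad W=1+u'\circ\p_x,\qquad w'=\p_x\circ W\circ\p_x^{-1}.
\]
Since $\nabla w=\p_x\Psi$, we have $\nabla\sigma(\tilde f)=\sigma(\tilde f')\,\p_x\Psi$. In particular, by \eqref{Psi},
\begin{equation}\label{Lam}
\p_I\Psi=\Lambda_I\Psi,\qquad \Lambda_I=\sigma(\Phi_I')\circ\p_x=A_I\p_x+O(\e^2).
\end{equation}
The operator $\Lambda_I$ has coefficients in $\PP$, and its term with $\e^{2h}$ has order at most $2h+1$.

We regard Hamiltonian operators as matrices acting on vectors by means of $\eta$, so that the operator of the principal hierarchy is $\p_x$. The substitution $v\mapsto w$ takes it to
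\[
\tilde P=w'\circ\p_x\circ w'^\dagger=\p_x\circ\X\circ\p_x,\qquad \X=W\circ\p_x^{-1}\circ W^\dagger .
\]

\begin{prp}\label{Ppol}
If the initial tau-structure is Hamiltonian with operator $P$, then $\tilde P=\sigma(P)$ at $\bs=0$, and the coefficients of $\tilde P$ belong to $\PP$.
\end{prp}

\begin{prf}
Set $\bs=0$ and let $P_v=w'^{-1}\circ\sigma(P)\circ(w'^\dagger)^{-1}$. Hamiltonian flows preserve their Hamiltonian operator, so
\[
\p_I(P_v)=\p_x\circ A_I\circ P_v-P_v\circ A_I\circ\p_x .
\]
Let $\sum r_j\p_x^j$ be the coefficient of $\e^{2g}$ in $P_v$; here $\deg r_j=2g+1-j$. Applying $\iota$ and Lemma \ref{iota} we get $(2g+1-j)r_j=(1-j)r_j$. Hence $P_v=\p_x$. This proves the first claim and shows that $\X$ has coefficients in $\PP_1$.

Now restore $\bs$. We claim that
\[
D\Psi_{\al,0}=z^{1-2k}\Psi_{\al,0}+\Y_{\al,0}\J-\frac{\e^2}2\nabla\p_{\al,0}N_k .
\]
For positive powers of $z$ this is \eqref{DT}. The remaining part of $z^{1-2k}\Psi_{\al,0}$ is
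\[
z^{1-2k}e_\al^\dagger+\sum_{p=0}^{2k-2}z^{p+2-2k}\,T_{\al,0;\beta,p}\,e^\beta,
\]
and by \eqref{Psi} the remaining part of $\Y_{\al,0}\J$ is its negative. This proves the claim. Since $\p_I\J=\p_x^{-1}\nabla T_{I;\one}$, we obtain
\begin{equation}\label{DPsi}
D\Psi=z^{1-2k}\Psi+\mathcal B\Psi,
\end{equation}
where $\mathcal B$ is a pseudo-differential operator with coefficients in $\PP$.

The derivation $D$ does not commute with $\p_x$, and we correct it as follows. Write $\Y_\one=\sum\pi^I\p_I$, a finite sum with $\pi^I\in\PP$. Adjoin to $\hat\R$ indeterminates $b^I$ with $\p_xb^I=\pi^I$. By \eqref{comm}, the derivation
\[
\hat D=D+\sum b^I\p_I:\ \hat\R\to\hat\R[b]
\]
commutes with $\p_x$. Applied to coefficients, it therefore obeys the Leibniz rule for compositions of operators, and it commutes with $\dagger$.

We have $z^{-1}S=\p_x^{-1}CS$, and $\hat DS=(\xi\,\cdot)\,\p_xS$ with $\xi=v_x^{-1}\cdot\hat Dv$. Put $\hat{\mathcal B}=\mathcal B+\sum b^I\Lambda_I$. Substituting $\Psi=WS$ in \eqref{Lam} and \eqref{DPsi} we find
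\[
\hat D(W)=\hat{\mathcal B}\circ W+W\circ\mathcal Z,\qquad \mathcal Z=(\p_x^{-1}\circ C)^{2k-1}-(\xi\,\cdot)\circ\p_x .
\]
Multiplication operators are self-adjoint and $2k-1$ is odd, so $\mathcal Z\circ\p_x^{-1}+\p_x^{-1}\circ\mathcal Z^\dagger=0$. Consequently
\[
\hat D(\X)=\hat{\mathcal B}\circ\X+\X\circ\hat{\mathcal B}^\dagger .
\]
Suppose that the coefficients of $\X$ lie in $\PP_m$. Then those of the right hand side lie in $\PP_m[b]$. Putting $b=0$ in these coefficients, we see that the coefficients of $D(\X)$ lie in $\PP_m$. By Lemma \ref{step} the coefficients of $\X$ lie in $\PP_{m+1}$, and the proposition follows by induction.
\end{prf}

\section{Vanishing identities}\label{sec6}

The coefficient of $\e^{2g}$ in $\Psi$ may have $z$-degree as large as $3g$. We show that this drops to $2g$ in the product of $\Psi(z)$ and $\Psi(-z)^\dagger$. For $i,j\in\mathbb Z$ let
\[
G^{i,j}(z)=(\p_x^i\Psi)(z)\,(\p_x^j\Psi)(-z)^\dagger=\sum_{g\ge0}\e^{2g}G^{i,j}_g(z).
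\]
The factors $S$ cancel, so $G_g^{i,j}$ is a matrix of Laurent series in $z^{-1}$.

\begin{prp}\label{key}
The $z$-degree of $G_g^{i,j}$ is at most $2g+i+j$.
\end{prp}

\begin{prf}
Equation \eqref{Lam} means that
\[
\p_I(W)+W\circ A_I\circ\p_x=\Lambda_I\circ W .
\]
Since $W=1+O(\e^2)$ is invertible, the coefficients of $\Lambda_\bullet$ are local families. Let $\sum r_j\p_x^j$ be the coefficient of $\e^{2g}$ in $W$; here $\deg r_j=2g-j$. By Lemma \ref{iota}, $\iota$ takes the two terms on the left to $\sum(2g-j)r_j\p_x^j$ and $\sum jr_j\p_x^j$. Thus
\begin{equation}\label{eps}
\e\frac{\p\Psi}{\p\e}=\mathcal K\Psi,\qquad \mathcal K=\iota(\Lambda_\bullet)=\sum_{h\ge1}\e^{2h}\mathcal K_h,
\end{equation}
where $\mathcal K_h$ is a differential operator of order at most $2h+1$.

We use induction on $g$, for all $i,j$ at once. The case $g=0$ follows from \eqref{lead}. Let $g\ge1$. By \eqref{eps}, $2g\,G^{i,j}_g$ is a sum of terms $G_{g-h}^{i',j'}$, multiplied by matrices independent of $z$, with $h\ge1$ and $i'+j'\le i+j+2h+1$. So $G_g^{i,j}$ has $z$-degree at most $2g+i+j+1$. It remains to show that the coefficient $\Xi^{i,j}$ of $z^{2g+i+j+1}$ is zero.

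Compute $\p_IG^{i,j}$ by \eqref{Lam}, and take the coefficient of $\e^{2g}z^{2g+i+j+2}$. In $\p_IG^{i,j}$ it is zero. By induction the terms of $\Lambda_I$ with positive powers of $\e$ do not contribute to it. We are left with
\[
A_I\,\Xi^{i+1,j}+\Xi^{i,j+1}A_I=0 .
\]
For $I=\one$ this says $\Xi^{i+1,j}=-\Xi^{i,j+1}$, so that $\Xi^{j,i}=(-1)^{i+j}\Xi^{i,j}$. For $I=(\al,0)$ it then says that $\Xi^{i,j}$ commutes with all multiplications. The algebra has a unity, so $\Xi^{i,j}$ is itself a multiplication operator, and hence it is self-adjoint. On the other hand, $G^{i,j}(z)^\dagger=G^{j,i}(-z)$ gives
\[
(\Xi^{i,j})^\dagger=(-1)^{i+j+1}\,\Xi^{j,i}=-\Xi^{i,j}.
\]
Therefore $\Xi^{i,j}=0$.
\end{prf}

\begin{prfn}{Theorem \ref{thmV}}
We have $\J=\p_x^{-1}(e^\dagger\Psi)$, so $(\J,\J)=\langle e,G^{-1,-1}e\rangle$. By Proposition \ref{key}, its coefficient of $\e^{2g}$ has $z$-degree at most $2g-2$. The vanishing of the coefficient of $\e^{2g}z^{2k}$ for $k\ge g$ is the identity \eqref{LX1}.

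To prove \eqref{LX2}, apply $\Box_k$ to $\p_Iw=\sigma(\p_x\Phi_I)$. For $Y=\Box_kw$ we get
\[
\p_IY=\p_x\big(\sigma(\Phi_I')Y\big)-\sum_{i,j\ge0}\sigma\Big(\frac{\p^2(\p_x\Phi_I)}{\p v^{\al,(i)}\p v^{\beta,(j)}}\Big)\big(\nabla w^{\al,(i)},\nabla w^{\beta,(j)}\big)_{2k}.
\]
The pairings here are linear combinations of the entries of $G^{i+1,j+1}$. The coefficient of $\e^{2h}$ in $\p_x\Phi_I$ is a differential polynomial of degree $2h+1$, so it contributes only when $i+j\le2h+1$. By Proposition \ref{key}, the coefficient of $\e^{2g}$ in the last sum vanishes if $2g+3<2k$, that is, if $g\le k-2$.

Suppose that the first nonzero coefficient $Y^{[g]}$ of $Y$ has $g\le k-2$. Then $\LL_IY^{[g]}=0$ for all $I$, and so $(L-1)Y^{[g]}=0$. Since $\deg Y^{[g]}=2g+2$, this contradicts Lemma \ref{Linv}. Hence $Y=O(\e^{2k-2})$.

Now $\langle e,Y\rangle=\p_x^2N_k$. By Lemma \ref{int}, $N_k^{[g]}=\Box_k\HH_g$ vanishes for $1\le g\le k-2$, which is \eqref{LX2}. The statement on $\HH_0$ was proved after \eqref{handle}.
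\end{prfn}

\begin{prfn}{Theorem \ref{thmH}}
By \eqref{Ueq} and Theorem \ref{thmV}, $\p\HH_g/\p s_k=0$ for $k>g\ge2$. All the other assertions were proved in Sec.\,\ref{sec4}.
\end{prfn}

\begin{prfn}{Theorem \ref{thmP}}
The tau-structure is given by Proposition \ref{Tpol}. Its terms of order $\e^{2g}$ involve only derivatives of $\HH_1,\dots,\HH_g$ in the jet variables, so they are polynomials in $s_1,\dots,s_g$.

Suppose that the initial tau-structure is Hamiltonian. The operator $\tilde P$ is Hamiltonian, since it is obtained from $\p_x$ by a change of variables. It has the required degrees, and its coefficients are differential polynomials in $w$ by Proposition \ref{Ppol}. The densities $T_{I+1;\one}=\theta_{I+1}(v)+\p_x\p_{I+1}U$ define the Hamiltonians of the principal hierarchy, so together with $\tilde P$ they generate the new flows. Finally, $w'^\dagger=1-u'^\dagger\circ\p_x$ fixes constant vectors. So $\tilde P$ annihilates them, and the $\int w_\al\,dx$ are Casimirs.
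\end{prfn}

\begin{prfn}{Corollary \ref{corGW}}
The Gromov--Witten classes form a CohFT with unit over the Novikov ring. By the theorem of \cite{BS,BLS,BSS} quoted in the Introduction, they define a tau-structure on the formal Frobenius manifold of quantum cohomology. The genus zero potential is $\F_0$ for the monotone solution with $c^{\al,p}=\delta^\al_1\delta^p_1$. By the dilaton equation and Proposition \ref{ident}, the higher genus potentials are the $\F_g$. By \cite{FP}, the generating function of Hodge integrals solves \eqref{FP}, with the parameters $s_k$ normalized as in \cite{DLYZ}. So Theorem \ref{thmH} applies.
\end{prfn}

\section{Conclusion}\label{sec7}

We have shown that the Hodge deformation is defined for every tau-structure on every calibrated Frobenius manifold, and that it keeps the properties found in \cite{DLYZ}. Equation \eqref{wrec} recovers the quasi-Miura transformation from the flows $t^{\al,0}$ and $t^{\al,1}$, and \eqref{rec} then computes each $\HH_g$ in finitely many steps.

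Some questions are left open. The two bounds \eqref{bounds} are attained in every genus, but the resulting exponent $4g-4-d$ of $\Delta$ is not always the least one. For the KdV hierarchy, homogeneity gives the exponent $\max(0,4g-4-2d)$. We have not determined the least exponent that works for all tau-structures with given $g$ and $d$. We have not treated deformations with odd powers of $\e$, or Frobenius supermanifolds. Finally, the Hamiltonian operator was not used in Theorems \ref{thmF}, \ref{thmH} and \ref{thmV}, and we do not know whether every tau-structure is Hamiltonian.

\end{document}
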